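# One path, one involution: a short proof of Schmidt's theorem on complementary sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved that if every assignment to $k$ chosen variables turns a generalized Boolean function into a path quadratic form plus an affine form, then its sequence lies in a complementary set of size $2^{k+1}$. We give a half-page proof from the definitions. Inserting $k+1$ dummy bits joins the chosen variables to the path. The dummy bits index the complementary set, and all unwanted terms cancel by one rule: *flip the letter before the first difference*.

## 1. The theorem

Let $q$ be even and $\xi=e^{2\pi i/q}$. For $x=(x_0,\dots,x_{m-1})\in\{0,1\}^m$ put $[x]=\sum_\alpha 2^\alpha x_\alpha$. We regard a sequence of length $2^m$ as a function $F$ on $\{0,1\}^m$, with $F(x)$ in position $[x]$. It is *$q$-phase* if its entries are powers of $\xi$. Put

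$$\widehat F(z)=\sum_x F(x)z^{[x]}.$$

The *aperiodic autocorrelations* $A_F(\ell)$ are the coefficients in

$$|\widehat F(z)|^2=\sum_\ell A_F(\ell)z^\ell\qquad(|z|=1).$$

A set $\{F_c\}$ is *complementary* if $\sum_c A_{F_c}(\ell)=0$ for all $\ell\ne0$, that is, if $\sum_c|\widehat F_c(z)|^2$ is constant on the unit circle. The *peak-to-mean envelope power ratio* of a $q$-phase sequence is

$$\operatorname{PMEPR}(F)=2^{-m}\max_{|z|=1}|\widehat F(z)|^2 .$$

The following is the main theorem of [9], with its graph terminology written out.

**Theorem 1** (Schmidt [9, Theorem 5]). *Let $0\le k<m$, let $n=m-k$, and let $f:\{0,1\}^m\to\mathbb Z_q$. Choose $k$ of the variables. Suppose that for every assignment $d=(d_1,\dots,d_k)$ to them, the remaining variables can be listed as $y_1,\dots,y_n$ so that*

$$f=\frac q2\,(y_1y_2+y_2y_3+\dots+y_{n-1}y_n)+a_d(y),$$

*where $a_d$ is affine over $\mathbb Z_q$. Then $\xi^f$ lies in a complementary set of $2^{k+1}$ $q$-phase sequences, and $\operatorname{PMEPR}(\xi^f)\le2^{k+1}$.*

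Both $a_d$ and the order of the list may depend arbitrarily on $d$, so $f$ need not be quadratic. For $k=m-1$ every $f$ satisfies the hypothesis.

## 2. Previous proofs and what is new

The case $k=0$, which builds on Golay's construction [4], is due to Davis and Jedwab [3] when $q$ is a power of two. Paterson [7] treated even $q$ and quadratic $f$ for all $k$. The general theorem appears in [9] and in the conference paper of Schmidt and Finger [10]. I know of three approaches to it.

1. **Restricted sequences** [7, 9, 10]. An expansion lemma splits the autocorrelation sum into two parts. One part vanishes by a separate theorem of Paterson on restricted complementary pairs. The other vanishes because a nonzero linear Boolean function is balanced.

2. **Recursion and matrices.** The Golay–Rudin–Shapiro recursion extends to products of Hadamard and diagonal matrices; see Parker and Tellambura [6]. Wang, Ma, Xue, Gong and Budišin [11] recover Theorem 1 from such paraunitary matrices. Stripped to what Theorem 1 needs, this approach has two stages: an induction along each path, then a Walsh–Hadamard orthogonality argument to combine the $2^k$ restrictions.

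3. **Direct cancellation.** Davis and Jedwab [3] divide the autocorrelation terms into two classes. One class cancels between different sequences. The other cancels within a sequence, by flipping the bit before the first disagreement along the path. Each class has its own pairing and its own calculation; see [5] for a recent account. Chen, Wang and Chao [1, 2] gave direct constructions of larger sets, and [1] includes the results of Paterson and Schmidt. (For [1, 2] I rely on the abstract of [1] and the accounts in [5, 9].)

Each approach uses two mechanisms, one along the path and one across the members of the set.

**What is new** is a proof with only one. We interleave the index $c$ of a member of the set with the chosen variables, forming the single path

$$c_0-d_1-c_1-d_2-\cdots-d_k-c_k-y_1-y_2-\cdots-y_n .$$

Setting $c=0$ removes every added edge and gives back $f$. On this longer path, passing to another member of the set is itself a bit flip, so the Davis–Jedwab flip alone cancels every term. The proof needs no induction, restricted sequences, matrices, character sums or prior result on pairs. It has one pairing and one sign calculation for all $k$, where the classical direct proof has two of each already for $k=0$.

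The flip is due to Davis and Jedwab. The contribution here is the padding that makes it sufficient. The closest observation I know is by Pai and Chen [5], who note that fixing some variables of a path leaves disjoint paths. They then apply a known complementary-set theorem to bound the peak power of the rows of an array. Here the longer path is used to prove the complementary-set theorem itself.

## 3. Proof of Theorem 1

Fix a list $y_1,\dots,y_n$ for each $d$, so that $x\leftrightarrow(d,y)$ is a bijection. For a binary word $w$, let $\sigma(w)=(-1)^{\sum_t w_tw_{t+1}}$ be its Rudin–Shapiro sign. For $c=(c_0,\dots,c_k)\in\{0,1\}^{k+1}$ define

$$w(c,x)=c_0\,d_1\,c_1\cdots d_k\,c_k\,y_1\,y_2\cdots y_n,\qquad F_c(x)=\sigma\big(w(c,x)\big)\,\xi^{a_d(y)} .$$

Explicitly,

$$F_c=\xi^f\cdot(-1)^{(c_0+c_1)d_1+\dots+(c_{k-1}+c_k)d_k+c_ky_1}.\tag{1}$$

So the $F_c$ are $2^{k+1}$ distinct $q$-phase sequences, and $F_0=\xi^f$. Both conclusions of the theorem therefore follow from the identity

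$$\sum_c|\widehat F_c(z)|^2=2^{k+1}\,2^m\qquad(|z|=1).\tag{2}$$

To prove (2), put $u(x)=\xi^{a_d(y)}z^{[x]}$. This does not involve $c$, and for fixed $d$ both exponents are affine in $y$. Hence:

> $(\ast)$ Flipping a letter of $w(c,x)$ other than a $d$-letter multiplies $u$ by a factor that depends only on the prefix ending at that letter.

Writing $w=w(c,x)$ and $w'=w(c,x')$, we have

$$\sum_c|\widehat F_c(z)|^2=\sum_{c,\,x,\,x'}\sigma(w)\,\sigma(w')\,\frac{u(x)}{u(x')}.$$

The terms with $x=x'$ contribute $2^{k+1}2^m$. In any other term, **flip, in both $w$ and $w'$, the letter just before their first difference.**

This letter exists, because both words begin with $c_0$. It is not a $d$-letter, because each $d$-letter is followed by a $c$-letter, where the words agree. The new words still share their $c$-letters and first differ in the same place. So the flip is a fixed-point-free involution on the terms with $x\ne x'$.

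By $(\ast)$, the flip preserves $u(x)/u(x')$. It reverses $\sigma(w)\sigma(w')$, because the left neighbours of the flipped letter (if any) agree in the two words, while its right neighbours differ. Thus the terms with $x\ne x'$ cancel in pairs, which proves (2). $\blacksquare$

**Remark.** As $c$ varies, the coefficients of $d_1,\dots,d_k,y_1$ in (1) take all values modulo $2$. So $\{F_c\}$ is exactly the set constructed in [9], with a different indexing.

**Illustration.** For $k=1$ and $n=3$ the words are $c_0d_1c_1y_1y_2y_3$. The flipped letters are underlined.

| $(w,w')$ | Partner | $\sigma(w)\sigma(w')$ |
|---|---|---|
| $(\underline{0}00110,\ \underline{0}10100)$ | $(\underline{1}00110,\ \underline{1}10100)$ | $-1\to+1$ |
| $(010\underline{0}10,\ 010\underline{0}01)$ | $(010\underline{1}10,\ 010\underline{1}01)$ | $+1\to-1$ |

In [9] the first row belongs to the cross-correlation sum $S_2$, and the second to the sum $S_1$ that requires Paterson's theorem. Here the same rule handles both.

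## 4. The same proof gives more

This section is not needed for Theorem 1. It shows that the shorter argument loses no generality. Our word consists of $k$ paths of one vertex and one path of $n$ vertices, each preceded by a dummy bit. The lengths of these paths played no role.

Suppose that for each $e\in\{0,1\}^r$ we are given a partition of the $m$ variables into $r$ nonempty ordered blocks, together with an affine form $a_j$ over $\mathbb Z_q$ in the variables of block $j$, for $1\le j\le r$. Assume that block $j$ and $a_j$ depend only on $e_1,\dots,e_{j-1}$.

Read a point $x$ block by block. Let $Y_j$ be the word of values of block $j$, and let $e_j=e_j(x)$ be its last letter. These last letters determine the next block and its affine form. Put $a(x)=\sum_j a_j(Y_j)$, and for $b,c\in\{0,1\}^r$ define

$$G_{b,c}(x)=(-1)^{b\cdot e(x)}\;\sigma(c_1Y_1\,c_2Y_2\cdots c_rY_r)\;\xi^{a(x)} .$$

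In particular, $G_{0,0}=\sigma(Y_1)\cdots\sigma(Y_r)\,\xi^{a}$.

**Theorem 2.** *For $|z|=1$,*

$$\sum_c\widehat G_{b,c}(z)\,\overline{\widehat G_{b',c}(z)}=\begin{cases}2^{m+r}&\text{if } b=b',\\ 0&\text{if } b\ne b'.\end{cases}$$

*That is, the $2^r$ families $(G_{b,c})_c$ are complementary and mutually orthogonal, so they form a complete complementary code. Each $G_{b,c}$ has PMEPR at most $2^r$.*

*Proof.* Put $u(x)=\xi^{a(x)}z^{[x]}$, and let $w,w'$ be the padded words of $(c,x)$ and $(c,x')$. The sum equals

$$\sum_{c,\,x,\,x'}(-1)^{b\cdot e(x)+b'\cdot e(x')}\,\sigma(w)\sigma(w')\,\frac{u(x)}{u(x')}.$$

Which variable or dummy bit a letter represents is determined by the letters before it. So if $x\ne x'$, then $w\neq w'$, and their letters have the same meanings up to and including the first difference.

Flip the letter before that difference. It exists because both words begin with $c_1$. It is not the last letter of a block, since such a letter either ends the word or is followed by a shared dummy bit. The flip therefore preserves $e(x)$ and $e(x')$, and with them all blocks and affine forms. As in Section 3, it is an involution that multiplies $u(x)$ and $u(x')$ by the same factor and reverses $\sigma(w)\sigma(w')$.

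Only the terms with $x=x'$ remain, and they sum to $2^r\sum_x(-1)^{(b+b')\cdot e(x)}$. Prescribing $e(x)$ fixes exactly $r$ variables, so each value of $e(x)$ occurs $2^{m-r}$ times. The sum is therefore $2^{m+r}$ if $b=b'$ and $0$ otherwise. $\blacksquare$

Identity (2) is the case $r=k+1$, $b=b'=0$, in which the first $k$ blocks are the chosen variables. For quadratic $f$, complete complementary codes of this kind are due to Rathinakumar and Chaturvedi [8]. When the blocks and forms do not depend on $e$, the sequences $G_{0,0}$ are the disjoint-path sequences of Chen, Wang and Chao [2]. Broad constructions of related kinds appear in [1, 11], and I do not claim that the sequences in Theorem 2 are new.
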